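\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with variable viscosity]{Non-uniqueness of weak solutions to the primitive equations with temperature-dependent viscosity for bounded initial data}
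\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Leray--Hopf weak solutions to the unforced viscous primitive equations are not unique whenever the horizontal viscosity is a non-constant smooth function of the temperature. This happens already in two dimensions, for bounded data with arbitrarily small temperature variation, and among bounded solutions satisfying the energy equality. We also identify the quantity responsible, which is the product of the temperature variation and the size of the discontinuous part of the velocity: for data of the same class, short-time uniqueness holds when this product is small. Thus the uniqueness theorem of Li and Titi for small discontinuities survives a variation of the viscosity, while the recent uniqueness theorems for large data do not.
\end{abstract}

\maketitle

\section{Introduction}

The primitive equations describe the large-scale motion of the ocean and the atmosphere. They differ from the Boussinesq system in that hydrostatic balance replaces the evolution equation for the vertical velocity. Their mathematical theory has been built mostly for constant viscosities, although the eddy coefficients of circulation models usually depend on the state of the fluid. We study the simplest dependence of this kind:
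\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp+f_0v^\perp
=\nabla_H\cdot(\nu(T)\nabla_Hv)+\partial_z(\mu(T)\partial_zv),\label{e1}\\
\partial_zp=T,\qquad \nabla_H\cdot v+\partial_zw=0,\\
\partial_tT+v\cdot\nabla_HT+w\partial_zT=\Delta_\kappa T:=\kappa_1\Delta_HT+\kappa_2\partial_z^2T.
\end{gather}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $T$ is the temperature, $p$ is the pressure, $v^\perp=(-v^2,v^1)$ and $\nabla_H=(\partial_x,\partial_y)$. The viscosities $\nu,\mu$ are smooth positive functions, $\kappa_1,\kappa_2>0$, and $f_0\in\R$. The domain is the channel $\Omega=(\R/\Z)^2\times(0,h)$, with
\begin{equation}\label{bc}
w=0,\quad\partial_zv=0,\quad\partial_zT=0\quad\text{at }z=0,h,\qquad (v,T)|_{t=0}=(v_0,T_0).
\end{equation}
The \emph{two-dimensional system} is the case where $f_0=0$, $v^2=0$, and nothing depends on $y$.

For constant viscosities, weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and strong solutions are global by the theorem of Cao--Titi \cite{CT}. Uniqueness of weak solutions is delicate, because $w$ has one horizontal derivative less than $v$. It was obtained for data with a vertical derivative in $L^2$ by Bresch et al.\ \cite{BGMR} and Tachim Medjo \cite{TM}, and for continuous data by Kukavica--Pei--Rusin--Ziane \cite{KPRZ}. Li--Titi \cite{LT} allowed discontinuities that are small in $L^\infty$, and raised the question for general $L^p$ data; see also Giga et al.\ \cite{GGHHK}. That question has now been taken up for the system without temperature. In two dimensions, Li--Liu--Titi--Wang \cite{LLTW2} proved uniqueness for all $L^2$ data. In three dimensions, Liao--Tan \cite{LiaoTan} found non-uniqueness for $L^3$ data, and Li--Liu--Titi--Wang \cite{LLTW3} found it in $L^p$ for every $p<4$ and announced uniqueness for $p\geq4$. According to these results, bounded data lie well inside the range of uniqueness, and the smallness assumed in \cite{LT} is superfluous.

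We show that this conclusion is special to constant viscosity. Any dependence of $\nu$ on $T$, however weak, destroys uniqueness in every $L^p$, $p=\infty$ included, and does so in two dimensions. For the non-hydrostatic Boussinesq system with temperature-dependent viscosity, see Wang--Zhang \cite{WZ} and He--Liao \cite{HL}. For the primitive equations with state-dependent tracer diffusion, see Korn--Titi \cite{KT}.

We write $\bar f=\frac1h\int_0^hf\,dz$, and set
\[
\cI f=\int_0^z(f-\bar f)\,dz',\qquad w[v]=-\cI\,\nabla_H\cdot v,\qquad
\cH=\{v\in L^2(\Omega)\mid\nabla_H\cdot\bar v=0\}.
\]
Bold letters stand for full velocities, $\bv=(v,w[v])$, and $A(T)=\operatorname{diag}(\nu(T),\nu(T),\mu(T))$. We extend $v,T$ evenly and $w$ oddly in $z$, with period $2h$. Continuity and smoothness refer to these extensions.

\begin{definition}\label{def}
Let $v_0\in\cH$ and $T_0\in L^\infty(\Omega)$. A pair $(v,T)$ is a Leray--Hopf weak solution to \eqref{e1}--\eqref{bc} on $[0,\tau]$ if:

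(i) $v\in C_w([0,\tau];\cH)\cap L^2(0,\tau;H^1)$, $T\in C([0,\tau];L^2)\cap L^2(0,\tau;H^1)$, $T$ is bounded, and $(v,T)(0)=(v_0,T_0)$;

(ii) for all smooth $\varphi\in\cH$ and smooth $\vartheta$, in the sense of distributions in time,
\begin{gather*}
\frac d{dt}\int_\Omega v\cdot\varphi+\int_\Omega\big[(A(T)\nabla v-\bv\otimes v):\nabla\varphi+f_0v^\perp\cdot\varphi\big]=\int_\Omega T\,w[\varphi],\\
\frac d{dt}\int_\Omega T\vartheta=\int_\Omega T(\bv\cdot\nabla\vartheta+\Delta_\kappa\vartheta);
\end{gather*}

(iii) for every $t\in[0,\tau]$,
\begin{equation}\label{energy}
\frac12\|v(t)\|_2^2+\int_0^t\!\!\int_\Omega A(T)\nabla v:\nabla v\leq\frac12\|v_0\|_2^2+\int_0^t\!\!\int_\Omega T\,w[v].
\end{equation}
\end{definition}

Fix a reference temperature $T_*\in\R$. All constants may depend on $T_*$, $h$ and the coefficients of the equations. Our main result is the following.

\begin{theorem}\label{thm1}
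Suppose that $\nu'(T_*)\neq0$. There is a constant $C_*$ with the following property. Let $\ep>0$ be sufficiently small, let $\delta>0$, and let $g\in\cH$ be smooth and independent of $y$. Then there are data $v_0\in\cH$ and $T_0$, smooth off the plane $\{x=0\}$ and equal to $(g,T_*)$ outside its $\delta$-neighborhood, such that
\begin{equation}\label{size}
\|T_0-T_*\|_\infty\leq C_*\ep,\qquad\|v_0-g\|_\infty\leq C_*/\ep,\qquad w[v_0]\in L^\infty(\Omega),
\end{equation}
and \eqref{e1}--\eqref{bc} has a continuum of Leray--Hopf weak solutions on a common interval $[0,\tau]$. Moreover:

(i) no two of these solutions coincide on any interval $(0,t)$;

(ii) each belongs to $C([0,\tau];L^2)$, satisfies \eqref{energy} with equality, and obeys
\[
\sup_{\Omega\times(0,\tau]}\big(|v|+|T|+\sqrt t\,|\nabla v|+\sqrt t\,|\nabla T|\big)<\infty;
\]

(iii) all are independent of $y$, and they solve the two-dimensional system if $f_0=0$ and $g^2=0$.
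\end{theorem}

The sizes in \eqref{size} are explained by a heuristic count. Let $v$ and $T$ oscillate through the whole depth, with amplitudes $U$ and $\Theta$, on a small horizontal and vertical scale $\ell$. A velocity perturbation of size one, with horizontal scale $\ell$ and vertical scale $h$, has $w\sim1/\ell$. During the diffusion time $\ell^2$ it displaces the oscillations by about one wavelength. For constant viscosity, the displaced oscillations act back through the Reynolds stress and return a perturbation of size $\ell U^2$; this is the mechanism of \cite{LLTW3}, and it needs $U\sim\ell^{-1/2}$. When the viscosity varies, the flux $\nu'(T_*)(T-T_*)\partial_xv$ also acquires a slowly varying part. It returns a perturbation of size $\Theta U$, with no factor of $\ell$, so bounded data can amplify a perturbation at every scale.

Deducing non-uniqueness from a scale-invariant instability is the approach of Jia--\v Sver\'ak \cite{JS}; see also Albritton--Bru\'e--Colombo \cite{ABC}. Oscillations on a geometric sequence of scales, coupled through an equation for the vertical velocity, appear in \cite{LiaoTan,LLTW3}. Besides the feedback through the viscosity, the new ingredient here is the proof of instability. The subharmonicity of the spectral radius shows that an averaged operator has some nonzero eigenvalue. We then design the vertical envelope of the data so that this eigenvalue produces a growing mode, and so that no mode is neutral.

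The next theorem shows that the product $\Theta U$ is the right quantity. It holds in three dimensions, and hence in two.

\begin{theorem}\label{thm2}
There is a constant $\ep_0>0$ with the following property. Let $v_0=g+V_0+V_1$, where $g,V_0,V_1\in\cH\cap L^\infty(\Omega)$, $g$ is continuous, $w[V_1]\in L^\infty(\Omega)$, and
\begin{equation}\label{small}
\|V_0\|_\infty+\|T_0-T_*\|_\infty\,(1+\|V_1\|_\infty)\leq\ep_0.
\end{equation}
Then \eqref{e1}--\eqref{bc} has exactly one Leray--Hopf weak solution on $[0,\tau]$, for every sufficiently small $\tau>0$.
\end{theorem}

The case $V_1=0$ is a short-time version, for variable viscosity, of the theorem of \cite{LT} on small perturbations of continuous data. The data of Theorem \ref{thm1} have the above form with $V_0=0$, and for them the left-hand side of \eqref{small} is at most $C_*^2+C_*\ep$. So \eqref{small} is sharp up to the value of the constant, uniformly as the temperature variation tends to zero. The proof of Theorem \ref{thm2} uses a Hardy inequality in time and a separate estimate for the low vertical modes. The latter is related to the use of a negative vertical norm in \cite{LLTW2}.

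\begin{corollary}
Suppose that $\nu$ is not constant, and take $T_*$ with $\nu'(T_*)\ne0$. Let $2\le p<\infty$, and let $v_0\in\cH\cap L^p$ be two-dimensional. Then $(v_0,T_*)$ is a limit in $L^p$ of bounded data for each of which the two-dimensional system has a continuum of Leray--Hopf weak solutions.
\end{corollary}

\begin{proof}
Approximate $v_0$ by a mollification $g$, fix $\ep$, and let $\delta\to0$ in Theorem \ref{thm1}.
\end{proof}

\begin{remark}
Both theorems concern an initial time interval, which is where the non-uniqueness arises. We make no assertion about regularity for large times.
\end{remark}

Section \ref{sec2} contains the linear tools. In Section \ref{sec3} the system is reduced to one equation for the vertical velocity, and in Section \ref{sec4} we prove that its averaged linear part is unstable. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

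\section{Preliminaries}\label{sec2}

After shifting $T$ and rescaling $t$, $z$ and the unknowns, we may assume that
\[
T_*=0,\qquad\nu(0)=\mu(0)=1.
\]
We put $\nu_1=\nu'(0)$. Let $\PP f=f-\nabla_H\Delta_H^{-1}\nabla_H\cdot\bar f$ be the projection onto $\cH$, and let
\[
\cD F(t)=\int_0^te^{(t-s)\Delta}F(s)\,ds,\qquad\cD_\kappa F(t)=\int_0^te^{(t-s)\Delta_\kappa}F(s)\,ds.
\]
We use scale-invariant norms in the spirit of Koch--Lamm \cite{KL}. For $0<\tau\leq1$, the Banach spaces $X$ and $Y$ of continuous functions on $\R^d\times(0,\tau]$ are defined by
\[
\|F\|_Y=\sup_{0<t\leq\tau}\big(t^{1/2}\|F(t)\|_\infty+t^{3/4}[F(t)]_{1/2}\big),\qquad
\|f\|_X=\sup|f|+\|\nabla f\|_Y,
\]
where $[\,\cdot\,]_{1/2}$ is the spatial H\"older seminorm. Constants do not depend on $\tau$. Since $[f]_{1/2}^2\le 2\|f\|_\infty\|\nabla f\|_\infty$, we have
\begin{equation}\label{prod}
\|fF\|_Y\leq C\|f\|_X\|F\|_Y,\qquad\|f\|_Y\leq C\sqrt\tau\,\|f\|_X.
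\end{equation}
Hence $X$ is an algebra, and composition with a smooth function is Lipschitz on its bounded sets. The operator $\cI$ is bounded on the functions in $Y$ that are even and $2h$-periodic in $z$.

\begin{lemma}\label{heat}
We have
\[
\|e^{t\Delta}f\|_X\leq C\|f\|_\infty,\qquad\|\cD\nabla F\|_X\leq C\|F\|_Y,\qquad\|\cD F\|_X\leq C\tau^{1/4}\|F\|_Y.
\]
The same holds for $\Delta_\kappa$. For periodic fields, $\cD$ may be replaced by $\cD\PP$.
\end{lemma}

\begin{proof}
The first bound follows from the Gaussian kernel. Let $\|F\|_Y=1$, let $\dot\Delta_k$ be the Littlewood--Paley blocks, and put $r=2^k\sqrt t$. We have $\|\dot\Delta_kF(s)\|_\infty\leq C\min\{s^{-1/2},2^{-k/2}s^{-3/4}\}$. On the $k$-th block, $e^{t\Delta}$ and $e^{t\Delta}\PP$ have norm at most $Ce^{-c4^kt}$ in $L^\infty$; see \cite[Chapter 2]{BCD}. Integration in time gives
\[
\|\dot\Delta_k\cD F(t)\|_\infty\leq C\sqrt t\min\{1,r^{-5/2}\},\qquad
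\|\dot\Delta_k\cD\nabla F(t)\|_\infty\leq C\min\{r,r^{-3/2}\},
\]
with or without $\PP$. The second bound follows by summation, Bernstein's inequality, and $[f]_{1/2}\leq C\sup_k2^{k/2}\|\dot\Delta_kf\|_\infty$. In the third bound, the blocks with $r\geq1$ contribute $C\sqrt t$. The remaining frequencies together contribute $C\int_0^t\|F\|_\infty\,ds\leq C\sqrt t$. If $\PP$ is present, we treat separately the mean value and the $O(\log(2/t))$ remaining blocks, and obtain $C\sqrt t\log(2/t)$.
\end{proof}

\begin{lemma}\label{hardy}
Let $b$ be a periodic solution of $\partial_tb-\Delta_\kappa b=\nabla\cdot F$, with $b(0)=0$ and $F\in L^2(0,t;L^2)$. Then
\[
\int_0^t\|b(s)\|_2^2\,\frac{ds}s\leq C\int_0^t\|F(s)\|_2^2\,ds.
\]
\end{lemma}

\begin{proof}
The mean of $b$ vanishes. The other Fourier coefficients satisfy $|\xi|\|b_\xi\|+|\xi|^{-1}\|b_\xi'\|\leq C\|F_\xi\|$ in $L^2(0,t)$. By Hardy's inequality,
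$\int_0^t|b_\xi|^2s^{-1}ds\leq\|b_\xi/s\|\|b_\xi\|\leq2\|b_\xi'\|\|b_\xi\|\le C\|F_\xi\|^2$. Now sum over $\xi$.
\end{proof}

\begin{lemma}\label{holo}
Let $M(\zeta)$ be a holomorphic family of compact operators on a complex Banach space, defined on a disc $|\zeta|<\varrho$ with $\varrho>1$.

(i) If $M(\zeta)$ has a nonzero eigenvalue for some $\zeta$, then it has one for almost every $\zeta$.

(ii) The set $\bigcup_{|\zeta|=1}\operatorname{spec}M(\zeta)$ is compact and has zero area.

(iii) If the hypothesis of (i) holds and $M(0)$ has no nonzero eigenvalue, then the set $\bigcup_{0<|\zeta|<1}\operatorname{spec}M(\zeta)$ has nonempty interior.
\end{lemma}

\begin{proof}
By Vesentini's theorem \cite{V}, the logarithm of the spectral radius of $M(\zeta)$ is subharmonic. If it is finite somewhere, it is finite almost everywhere. This proves (i).

We use two facts from \cite[Chapter VII, \S1]{Kato}. First, near a nonzero eigenvalue of $M(\zeta_0)$, the spectrum of $M(\zeta)$ consists of the roots of a monic polynomial with holomorphic coefficients. So the pairs $(\zeta,\lambda)$ with $0\neq\lambda\in\operatorname{spec}M(\zeta)$ form a countable union of points and of graphs of holomorphic functions over discs. Together with the upper semicontinuity of the spectrum, this gives (ii). Second, a fixed $\lambda\neq0$ is an eigenvalue either for all $\zeta$ or only for a discrete set of $\zeta$. In the situation of (iii), none of the above functions is therefore constant. By (i), the domain of one of them meets the unit disc, and the open mapping theorem gives (iii).
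\end{proof}

\section{An equation for the vertical velocity}\label{sec3}

Let $g\in\cH$ be smooth, and consider data
\begin{equation}\label{data}
v_0=g+u_0/\ep,\qquad T_0=\ep\theta_0,\qquad u_0\in\cH,\qquad\|u_0\|_\infty+\|\theta_0\|_\infty\leq R.
\end{equation}
Put $u^0=e^{t\Delta}u_0$ and $\theta^0=e^{t\Delta_\kappa}\theta_0$. Let $Y_o$ be the subspace of $Y$ of periodic functions that are odd in $z$, and let $\mathbb B_r$ be its closed ball of radius $r$. The bilinear operator
\[
\cQ(\theta,u)=\cI\sum_{i,j=1}^2\partial_i\partial_j\cD(\theta\,\partial_iu^j)
\]
satisfies, by Lemma \ref{heat} and \eqref{prod},
\begin{equation}\label{Q}
\|\cQ(\theta,u)\|_Y+\|\partial_z\cQ(\theta,u)\|_Y\leq C\|\theta\|_X\|u\|_X.
\end{equation}
Define a linear operator on $Y_o$, which does not depend on $\ep$, and a source term by
\begin{align}
\cK\omega&=\nu_1\cQ\big(\theta^0,\cD\partial_z(\omega u^0)\big)+\nu_1\cQ\big(\cD_\kappa\partial_z(\omega\theta^0),u^0\big),\label{K}\\
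F_0&=-\nu_1\cQ(\theta^0,u^0)+\ep^{-1}w[u^0].\label{F0}
\end{align}

\begin{proposition}\label{reduce}
There are $r_0,C_1>0$, depending only on $R$, such that the following holds for $0<\ep\leq r\leq r_0$ and $\tau\leq\tau_0(R,\ep,g)$. There is a map $\cN:\mathbb B_r\to Y_o$ with
\[
\|\cN(0)\|_Y\leq C_1\ep,\qquad\operatorname{Lip}\cN\leq C_1r,
\]
such that each solution $\omega\in\mathbb B_r$ of
\begin{equation}\label{weq}
\omega=\cK\omega+F_0+\cN(\omega)
\end{equation}
yields a Leray--Hopf weak solution with data \eqref{data} and with $w=w[g]+\omega$. This solution belongs to $C([0,\tau];L^2)$, satisfies the energy equality, and obeys
\[
\|v-g\|_X\leq C_1/\ep,\qquad\|T\|_X\leq C_1\ep.
\]
The construction preserves independence of $y$ and, if $f_0=0$, the vanishing of the second component.
\end{proposition}

\begin{proof}
Write $v=g+u/\ep$, $T=\ep\theta$ and $w=w[g]+\omega$. Define $n_1,n_2$ by $\nu(\ep\theta)=1+\ep n_1(\theta)$ and $\mu(\ep\theta)=1+\ep n_2(\theta)$. The momentum and temperature equations take the integral form
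\begin{align}
u&=u^0+\cD\PP\big[-\partial_z(\omega u)+\ep\nabla_H\cdot(n_1(\theta)\nabla_Hu)+\ep\partial_z(n_2(\theta)\partial_zu)+H_1\big],\label{m1}\\
\theta&=\theta^0+\cD_\kappa\big[-\partial_z(\omega\theta)+H_2\big],\label{m2}
\end{align}
where, for $|z|\leq h$,
\begin{align*}
H_1={}&\ep\Big[\nabla\cdot(A(T)\nabla g)-\nabla_H\cdot(v\otimes v)+g\,\nabla_H\cdot v-w\partial_zg-f_0v^\perp-\int_0^{|z|}\nabla_HT\,dz'\Big]\\
&-\partial_z(w[g]u),\\
H_2={}&-\nabla_H\cdot(v\theta)-\partial_z(w[g]\theta).
\end{align*}
These are supplemented by the relation $\omega=\ep^{-1}w[u]$, which we ignore at first.

Let $(u,\theta)$ range over the even periodic pairs within distance one of $(u^0,\theta^0)$ in $X$, and let $\omega\in\mathbb B_1$. By \eqref{prod}, $H_1$ and $H_2$ are bounded Lipschitz functions of $(u,\theta,\omega)$ with values in $Y$. Their bounds depend on $R,\ep,g$ but not on $\tau$. By Lemma \ref{heat}, we can choose $\tau_0\leq\ep^4$ so that $\cD\PP H_1$ and $\cD_\kappa H_2$ have norms and Lipschitz constants at most $\ep^2$ in $X$. If $r_0$ is small and $\omega\in\mathbb B_r$, then \eqref{m1}--\eqref{m2} define a contraction in $(u,\theta)$. Its fixed point lies within $Cr$ of $(u^0,\theta^0)$ and is a Lipschitz function of $\omega$, with constant $C=C(R)$.

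Call a function of $\omega\in\mathbb B_r$ \emph{negligible} if its norm at $\omega=0$ is at most $C\ep$ and its Lipschitz constant is at most $Cr$. Up to negligible terms in $X$,
\begin{equation}\label{lin}
u=u^0-\cD\partial_z(\omega u^0),\qquad\theta=\theta^0-\cD_\kappa\partial_z(\omega\theta^0),\qquad n_1(\theta)=\nu_1\theta.
\end{equation}
Apply $-\ep^{-1}\cI\nabla_H\cdot$ to \eqref{m1}. Since $\cI\PP=\cI$, and $\cI\partial_zF=F$ for odd $F$, we get
\[
\ep^{-1}w[u]=\ep^{-1}w[u^0]-\cQ(n_1(\theta),u)+\cD\nabla_H\cdot\big(\ep^{-1}\omega u-n_2(\theta)\partial_zu\big)+\ep^{-1}w[\cD\PP H_1].
\]
The third term has norm and Lipschitz constant at most $C/\ep$ in $X$, hence at most $C\sqrt\tau/\ep\leq C\ep$ in $Y$. The fourth is negligible in $Y$ by the choice of $\tau_0$. By \eqref{Q} and \eqref{lin}, the second equals $-\nu_1\cQ(\theta^0,u^0)+\cK\omega$ up to a negligible term. Thus the relation $\omega=\ep^{-1}w[u]$ has the form \eqref{weq}, with $\cN$ as claimed.

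Suppose that \eqref{weq} holds. Then $v(t)\in\cH$, $w=w[v]$, and Definition \ref{def}(ii) holds. On $[s,\tau]$ with $s>0$, both $v$ and $T$ have bounded gradients, so they satisfy the energy identities there. As $v$ and $T$ are bounded, letting $s\to0$ gives $\nabla v,\nabla T\in L^2(0,\tau;L^2)$. The equations then give $\partial_t(v,T)\in L^2(0,\tau;H^{-1})$, so $(v,T)\in C([0,\tau];L^2)$ and the energy equality holds from $t=0$. The initial value is $(v_0,T_0)$, because the Duhamel terms in \eqref{m1}--\eqref{m2} tend to zero in distributions.
\end{proof}

\begin{proposition}\label{rel}
Let $(v,T)$ be a solution given by Proposition \ref{reduce}, and let $(\tilde v,\tilde T)$ be any Leray--Hopf weak solution with the same data. Then $\|\tilde T\|_\infty\leq\|T_0\|_\infty$, and $a=\tilde v-v$, $b=\tilde T-T$ satisfy
\begin{gather}
\frac12\|a(t)\|_2^2+\int_0^t\!\!\int_\Omega A(\tilde T)\nabla a:\nabla a
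\leq\int_0^t\!\!\int_\Omega\big[(\ba\cdot\nabla)a\cdot v-F:\nabla a+b\,w[a]\big],\label{rela}\\
\partial_tb-\Delta_\kappa b=-\nabla\cdot(\ba\tilde T+\bv b),\label{relb}
\end{gather}
where $F=(A(\tilde T)-A(T))\nabla v$. If the two solutions agree on some interval $(0,t_1)$, then they agree as long as both are defined.
\end{proposition}

\begin{proof}
The flux $\tilde\bv\tilde T$ is square integrable, so the temperature equation may be tested with $(\pm\tilde T-\|T_0\|_\infty)_+$. This gives the maximum principle. Equation \eqref{relb} follows by subtraction.

Mollify both momentum equations in space and compute the increment of $\int_\Omega\tilde v\cdot v$ over $[s,t]$, where $s>0$. The mollification can be removed, since $\tilde\bv\otimes\tilde v$ is integrable and $\nabla v$ is H\"older continuous there. The convection terms contribute
\[
\int_s^t\!\!\int_\Omega(\ba\cdot\nabla)v\cdot\tilde v=\int_s^t\!\!\int_\Omega(\ba\cdot\nabla)v\cdot a=-\int_s^t\!\!\int_\Omega(\ba\cdot\nabla)a\cdot v.
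\]
The last integral converges as $s\to0$, because $v$ is bounded. Also $v(s)\to v_0$ strongly and $\tilde v(s)\to v_0$ weakly. Subtracting the resulting identity from the sum of the two inequalities \eqref{energy} gives \eqref{rela}.

For $t\geq t_1$, both $\nabla v$ and $\bv$ are bounded. If $a$ and $b$ vanish on $(0,t_1)$, then \eqref{rela}, with the convection term in its middle form above, and \eqref{relb} give
\[
\|a(t)\|_2^2+\int_0^t\|\nabla a\|_2^2\leq C\int_0^t(\|a\|_2^2+\|b\|_2^2),\qquad
\|b(t)\|_2^2\leq C\int_0^t(\|a\|_{H^1}^2+\|b\|_2^2).
\]
Gronwall's inequality yields $a=0$ and $b=0$.
\end{proof}

\section{Instability of the averaged equation}\label{sec4}

In this section $x$ ranges over $\R$ and functions are complex-valued. Fix a real $\chi\in C_c^\infty(-\frac14,\frac14)$ with $\chi=1$ on $[-\frac18,\frac18]$. For a large $\Lambda$, to be chosen in Proposition \ref{eigen}, set
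\[
\phi(x)=x^2\chi(x/\Lambda),\qquad\psi(x)=x\,\chi(x/\Lambda).
\]
For $j\in\Z$ let
\[
m_j=2^j\pi/h,\qquad\phi_j=e^{t\partial_x^2}[\phi(2^j\cdot)],\qquad\psi_j=e^{\kappa_1t\partial_x^2}[\psi(2^j\cdot)].
\]
Let $D$ and $D_\kappa$ be the Duhamel operators of $\partial_x^2$ and $\kappa_1\partial_x^2$, and let $G(x,t)$ be the kernel of $e^{t\partial_x^2}$. For $W=W(x,t)$ define
\begin{gather}
B_jW=\frac{m_j}2e^{-(1+\kappa_2)m_j^2t}\big[\partial_x\phi_j\,D_\kappa(W\psi_j)-\psi_j\,\partial_xD(W\phi_j)\big],\label{Bj}\\
B=\sum_{j\in\Z}B_j,\qquad K=\partial_x^2DB.\nonumber
\end{gather}
We shall see that $B_jW$ is the averaged viscous flux created at scale $2^{-j}$ by a vertical velocity $W$. These operators are causal. The scaling $(\Gamma W)(x,t)=2W(2x,4t)$ satisfies $B_{j+1}\Gamma=\Gamma B_j$, and so $K\Gamma=\Gamma K$.

We use two weights, $\rho_0=1$ and $\rho_1=e^{-|x|/\sqrt t}$. For either of them, the notation $F\prec c(t)$ means that
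\[
|F(x,t)|+\sup_{0<|\xi|\leq\sqrt t}\frac{|F(x+\xi,t)-F(x,t)|}{(|\xi|/\sqrt t)^{1/2}}\leq Cc(t)\rho_i(x,t).
\]
For $s\leq t$ we have $\rho_i(x-\xi,s)\leq\rho_i(x,t)e^{|\xi|/\sqrt t}$, so Gaussian kernel estimates hold with these weights. Using $\int G_{xx}\,dx=0$ when $s>t/2$, we find
\begin{equation}\label{dxx}
F\prec c(t)\quad\Longrightarrow\quad|\partial_x^2DF|\leq C\rho_i\,t^{-1/4}\int_0^t(t-s)^{-3/4}c(s)\,ds.
\end{equation}
If $|W|\leq t^{-1/2}\rho_i$, then $D_\kappa(W\psi_j)\prec t^{1/2}$ and $\partial_xD(W\phi_j)\prec1$. Since $|\partial_x^k\phi_j|+|\partial_x^k\psi_j|\leq C_km_j^k$, it follows, uniformly in $j$, that
\begin{equation}\label{Bbound}
B_jW\prec m_je^{-m_j^2t/2},\qquad BW\prec t^{-1/2}.
\end{equation}
In particular, by Lemma \ref{heat},
\begin{equation}\label{KY}
\|KW\|_Y\leq C\sup\nolimits_{x,\,t\le\tau}\sqrt t\,|W|.
\end{equation}

Let $Q=\R\times(1,4]$, and let $E_i$ be the Banach space of Borel functions on $Q$ with norm $\sup|f|/\rho_i$. Its elements are extended by zero outside $Q$. A function $W$ is described by its \emph{blocks} $W_k=(\Gamma^kW)|_Q$, $k\in\Z$. By causality and scaling,
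\begin{equation}\label{conv}
(KW)_k=\sum_{n\geq0}K_nW_{k-n},\qquad K_nf=(\Gamma^nKf)|_Q.
\end{equation}
We study the symbol $\hat K(\zeta)=\sum_{n\geq0}K_n\zeta^n$ of this convolution.

\begin{proposition}\label{compact}
On both $E_0$ and $E_1$, the operators $K_n$ are compact, $\|K_n\|\leq C(1+n)2^{-n}$, and $K_0$ has no nonzero eigenvalue.
\end{proposition}

\begin{proof}
Let $\|f\|_{E_i}\leq1$. As $f$ is supported in $1\le t\leq4$, we now have $D_\kappa(f\psi_j)\prec1$ and $\partial_xD(f\phi_j)\prec t^{-1/2}$. So $Bf\prec t^{-1}$, and $Bf=0$ for $t\leq1$. By \eqref{dxx}, $|Kf|\leq Ct^{-1}\log(2t)\rho_i$ for $t>1$. This gives the bound on $K_n$.

On $1\le t\leq4^{n+1}$, the series $\sum_jB_jf/\rho_i$ converges uniformly by \eqref{Bbound}, and the factors $\partial_x\phi_j$, $\psi_j$ in \eqref{Bj} vanish as $|x|\to\infty$. Hence $Bf/\rho_i\to0$ as $|x|\to\infty$, uniformly in $f$. In the time integral defining $\partial_x^2DBf$, the part with $t-s<\sigma$ is $O(\sigma^{1/4}\rho_i)$, as in \eqref{dxx}. The other part is Lipschitz in $(x,t)$ and is $o(\rho_i)$ at infinity, uniformly in $f$. By the Arzel\`a--Ascoli theorem, $K_n$ is a norm limit of compact operators.

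Finally, suppose that $K_0f=\lambda f$ with $\lambda\neq0$, and that $f=0$ for $t\leq t_1$. By causality and \eqref{dxx},
\[
|\lambda|\,\|f1_{t\leq t_2}\|_{E_i}\leq C(t_2-t_1)^{1/4}\|f1_{t\leq t_2}\|_{E_i}.
\]
Starting from $t_1=1$, we obtain $f=0$ in finitely many steps.
\end{proof}

\begin{proposition}\label{eigen}
If $\Lambda$ is large enough, then $\hat K(\zeta)$ has a nonzero eigenvalue on $E_0$ for some $\zeta$ with $|\zeta|<1$.
\end{proposition}

\begin{proof}
We first work on $E_1$. Let $\|f\|_{E_1}\leq1$. Since $\phi(0)=\psi(0)=0$, we have $|\phi_j|+|\psi_j|\leq Cm_j(1+|x|)$ on $Q$. Thus $|f\phi_j|+|f\psi_j|\leq Cm_j(1+|x|)e^{-|x|/2}$. For $t\geq8$ this gives
\[
D_\kappa(f\psi_j)\prec m_jt^{-1/2},\qquad\partial_xD(f\phi_j)\prec m_jt^{-1},\qquad B_jf\prec m_j^2t^{-1}e^{-m_j^2t/2}.
\]
Together with \eqref{Bbound} for $t\le8$, this shows that $Bf\prec t^{-2}$, and that
\[
\ell(f)=\sum_j\int_0^\infty\!\!\int_\R B_jf\,dx\,dt
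\]
converges absolutely and is a bounded functional. We claim that
\begin{equation}\label{asym}
|Kf-\ell(f)G_{xx}|\leq Ct^{-2}(\log t)\rho_1,\qquad t\geq8.
\end{equation}
The times $s>t/2$ contribute $O(t^{-2}\rho_1)$ to $Kf$, by \eqref{dxx}. They contribute $O(t^{-1/2})$ to $\ell(f)$, while $|G_{xx}|\le Ct^{-3/2}\rho_1$. For $s\leq t/2$ we have
\[
|G_{xx}(x-\xi,t-s)-G_{xx}(x,t)|\leq Ct^{-2}(|\xi|+\sqrt s)e^{|\xi|/\sqrt t}\rho_1(x,t).
\]
Integrating this against $s^{-2}e^{-|\xi|/\sqrt s}$ gives $Ct^{-2}\rho_1\int_1^{t/2}s^{-1}ds$, and \eqref{asym} follows.

Since $\Gamma G_{xx}=\frac14G_{xx}$, estimate \eqref{asym} says that $4^nK_n$ converges in operator norm to the rank-one operator $K_\infty f=\ell(f)G_{xx}|_Q$. We compute its eigenvalue $\lambda_\infty=\ell(G_{xx}|_Q)$. By $B_j=\Gamma^jB_0\Gamma^{-j}$ and $\iint\Gamma F=\frac14\iint F$,
\[
\iint B_j\big(G_{xx}1_{1<t\leq4}\big)=\iint B_0\big(G_{xx}1_{4^j<t\leq4^{j+1}}\big).
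\]
Use the symmetry of the heat semigroup, integrate by parts, and sum over $j$. The result is
\[
\lambda_\infty=\frac{m_0}2\int_0^\infty e^{-(1+\kappa_2)m_0^2t}\int_0^t\!\!\int_\R G(x,s)\,\partial_x^2\Psi(x,s,t)\,dx\,ds\,dt,
\]
where
\[
\Psi=\psi_0(s)\,e^{\kappa_1(t-s)\partial_x^2}\partial_x\phi_0(t)+\phi_0(s)\,e^{(t-s)\partial_x^2}\partial_x\psi_0(t).
\]
We have $|\partial_x^k\phi|\leq C_k\Lambda^{2-k}$ and $|\partial_x^k\psi|\leq C_k\Lambda^{1-k}$, so $\partial_x^2\Psi$ is bounded independently of $\Lambda$. As $\Lambda\to\infty$, it converges pointwise to
\[
\partial_x^2\big[x\cdot2x+(x^2+2s)\big]=6.
\]
By dominated convergence, we can fix $\Lambda$ so that $\lambda_\infty>0$.

On $E_1$, the symbol $\hat K$ is therefore holomorphic for $|\zeta|<4$, and $(1-\zeta/4)\hat K(\zeta)\to K_\infty$ as $\zeta\uparrow4$. An isolated eigenvalue persists under small perturbations, so $\hat K(\zeta)$ has a nonzero eigenvalue for real $\zeta$ close to $4$. By Lemma \ref{holo}(i), it has one for almost every $\zeta$ in the unit disc. The eigenvector lies in $E_1\subset E_0$.
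\end{proof}

We now restore the vertical variable. Let $\mathcal C$ be the space of continuous, odd, $2h$-periodic functions of $z$ with values in $E_0$. Let $Z$ be the space of functions $W(x,z,t)$, $t>0$, whose blocks form a bounded sequence in $\mathcal C$. Its norm is equivalent to $\sup\sqrt t\,|W|$. Given a real sine polynomial $S(z)$ of period $2h$, put
\[
\cK_0W=\cI(S\,KW).
\]
Here and below $K$ and $\Gamma$ act only on $(x,t)$.

\begin{proposition}\label{unstable}
One can choose $S$ so that:

(i) $I-\cK_0$ has a bounded inverse on $Z$;

(ii) there are $0<|\zeta|<1$ and $0\ne f_*\in\mathcal C$ such that the function $W_*$ with blocks $\zeta^{-k}f_*$ satisfies $W_*=\cK_0W_*$.
\end{proposition}

Note that $\sqrt t\,W_*$ tends to zero as $t\to0$ and is unbounded as $t\to\infty$.

\begin{proof}
Let $\Xi=\bigcup_{|\zeta|=1}\operatorname{spec}\hat K(\zeta)$, the spectrum being taken on $E_0$. By Lemma \ref{holo} and Propositions \ref{compact} and \ref{eigen}, $\Xi$ is a compact null set. Moreover, there is a nonempty open set $\mathcal U\subset\mathbb C\setminus\R$ each point of which is an eigenvalue of some $\hat K(\zeta)$ with $0<|\zeta|<1$. For real $S\in L^1(0,h)$, set
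\[
\Sigma(z)=\int_0^zS\,dz',\qquad\Phi(\lambda)=\int_0^he^{-\lambda\Sigma(z)}\,dz.
\]
We choose $S$ so that
\begin{equation}\label{zeros}
\Phi\text{ has no zero in }\Xi\text{ and at least one zero in }\mathcal U.
\end{equation}
For real $\alpha\neq0$ and $\beta$, define $s:[0,h]\to[0,1]$ by $z=c\int_0^{s(z)}e^{\beta\sigma}d\sigma$, with $c$ such that $s(h)=1$. For $S=\alpha s'$ we get $\Phi(\lambda)=c\int_0^1e^{(\beta-\alpha\lambda)s}ds$. Its zeros are
\[
\lambda_n=(\beta+2\pi in)/\alpha,\qquad n\in\Z\setminus\{0\}.
\]
Each map $(\alpha,\beta)\mapsto\lambda_n$ is a diffeomorphism onto $\mathbb C\setminus\R$. Hence $\lambda_1\in\mathcal U$ on a nonempty open set of parameters, while some $\lambda_n$ lies in $\Xi$ only on a null set. This gives \eqref{zeros}. By the compactness of $\Xi$ and Hurwitz's theorem, \eqref{zeros} is stable under small changes of $S$ in $L^1(0,h)$. So we may take $S$ to be a sine polynomial.

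By \eqref{conv}, $I-\cK_0$ acts on blocks as a convolution with symbol $\mathcal M(\zeta)f=f-\cI(S\hat K(\zeta)f)$. This is a holomorphic family of operators on $\mathcal C$ for $|\zeta|<2$. To solve $\mathcal M(\zeta)f=F$, write $f=F+q$ and $\hat K=\hat K(\zeta)$. The equation is equivalent to
\[
q'=S\hat K(q+F)-q_0,\qquad q(0)=q(h)=0,
\]
with an unknown constant $q_0\in E_0$. Thus $q(z)=\int_0^ze^{(\Sigma(z)-\Sigma(z'))\hat K}(S\hat KF-q_0)\,dz'$, and $q(h)=0$ means
\[
\Phi(\hat K)q_0=\int_0^he^{-\Sigma\hat K}S\hat KF\,dz.
\]
For $|\zeta|=1$, the operator $\Phi(\hat K)$ is invertible by \eqref{zeros} and the spectral mapping theorem. Hence $\mathcal M(\zeta)$ is invertible on the unit circle, and so on an annulus around it. The Laurent coefficients of $\mathcal M^{-1}$ decay geometrically, and convolution with them inverts $I-\cK_0$ on $Z$. This proves (i).

For (ii), take $\lambda\in\mathcal U$ with $\Phi(\lambda)=0$. Then take $0<|\zeta|<1$ and $f\ne0$ with $\hat K(\zeta)f=\lambda f$. The function $q(z)=\int_0^ze^{\lambda(\Sigma(z)-\Sigma(z'))}dz'$ satisfies $q'=\lambda Sq+1$ and $q(0)=q(h)=0$. Therefore $q=\cI(\lambda Sq)$, and $f_*=qf$ lies in the kernel of $\mathcal M(\zeta)$. By \eqref{conv}, $W_*=\cK_0W_*$.
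\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Here $\nu_1\neq0$, all functions are independent of $y$, and $\Lambda$, $S$ are fixed as above. For a large integer $J$ and $|x|\leq\frac12$, set
\[
U_0=S(z)\sum_{j\geq J}\phi(2^jx)\sin m_jz,\qquad u_0=(-U_0/\nu_1,0),\qquad\theta_0=\sum_{j\geq J}\psi(2^jx)\cos m_jz,
\]
and extend periodically in $x$. These functions vanish for $2^{-J}\Lambda/4\le|x|\le\frac12$, and the sums are locally finite for $x\neq0$. The functions $\phi,\phi',\psi$ are smooth, compactly supported and zero at the origin. Hence $\sum_j(|\phi|+|\phi'|+|\psi|)(2^jx)\leq C$, and the bound in \eqref{data} holds with $R$ independent of $J$. For large $J$, each $S\sin m_jz$ has zero mean and $|\cI(S\sin m_jz)|\leq C/m_j$. Therefore
\begin{equation}\label{w0}
u_0\in\cH,\qquad\|w[u_0]\|_\infty\leq C,\qquad\|w[u^0]\|_Y=\|e^{t\Delta}w[u_0]\|_Y\leq C\sqrt\tau.
\end{equation}

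With $U=e^{t\Delta}U_0$, the operator \eqref{K} is
\[
\cK\omega=\cI\partial_x^2\cD\mathcal B\omega,\qquad
\mathcal B\omega=-\theta^0\,\partial_x\cD\partial_z(\omega U)-\partial_xU\,\cD_\kappa\partial_z(\omega\theta^0).
\]
We compare it with $\cK_0$. For $F$ defined for $x\in\R$, let $\Pi F$ be the periodization of $\chi F$. For $W$ odd and periodic in $z$, let
\[
\tn W=\sup_z\|\partial_zW(\cdot,z,\cdot)\|_Y.
\]
Let $P_N$ be the Fej\'er mean of order $N$ in $z$. Every horizontal slice of $W-P_NW$ has norm at most $CN^{-1/2}\tn W$ in $Y$. Interpolating with the bound on $\partial_z$ to control the H\"older seminorm in $z$, we obtain
\begin{equation}\label{fejer}
\|W\|_Y\leq C\tn W,\qquad\|W-P_NW\|_Y\leq CN^{-1/4}\tn W.
\end{equation}
By \eqref{Q} and \eqref{KY}, uniformly in $J$ and $\tau$,
\begin{equation}\label{gain}
\tn{\cQ(\theta^0,u^0)}\leq C,\qquad\tn{\cK\omega}\leq C\|\omega\|_Y,\qquad\tn{\cK_0W}\leq C\sup\nolimits_{x,z,\,t\le\tau}\sqrt t\,|W|.
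\end{equation}

\begin{proposition}\label{average}
Let $\eta>0$. If $J$ is large enough, and $\tau$ is small enough depending on $J$, then $\|\cQ(\theta^0,u^0)\|_Y\leq\eta$, and
\[
\|\cK\omega-\Pi\cK_0W\|_Y\leq\eta\,(\tn\omega+\tn W)
\]
whenever $\omega\in Y_o$ and $W$ agree for $|x|\leq\frac18$.
\end{proposition}

\begin{proof}
By \eqref{fejer} and \eqref{gain}, we may apply $P_N$ to $\omega$, to $W$, and to the expressions being estimated. The error is $CN^{-1/4}$, uniformly in $J$ and $\tau$. Fix $N$ large. It now suffices to compare $P_N\partial_x^2\cD\mathcal B\omega$ with $P_N\Pi(S\,KW)$. By linearity, we may treat one vertical Fourier mode at a time. So we replace $\omega,W,S$ by
\[
\omega(x,t)e^{inz},\qquad W(x,t)e^{inz},\qquad e^{ilz},
\]
where $|n|,|l|\leq C_N$ and $|\omega|,|W|\leq t^{-1/2}$.

\emph{Step 1: vertical averaging.} The vertical frequencies in $\mathcal B\omega$ are $n+l\pm m_j\pm m_k$, with $j,k\geq J$. For large $J$, the only terms that survive $P_N$ have $j=k$ and opposite signs. Denote by $\tilde\phi_j,\tilde\psi_j$ the periodizations of $\phi_j,\psi_j$. The coefficient of $e^{i(n+l)z}$ in $\mathcal B\omega$ is
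\[
\sum_{j\geq J}\int_0^t\Big[\gamma_j\,\partial_x\tilde\phi_j(t)\,e^{\kappa_1(t-s)\partial_x^2}(\omega\tilde\psi_j)(s)-\gamma_j'\,\tilde\psi_j(t)\,\partial_xe^{(t-s)\partial_x^2}(\omega\tilde\phi_j)(s)\Big]ds,
\]
where
\begin{align*}
\gamma_j&=\sum_\pm\frac{m_j\mp n}4\exp\big\{-(m_j\pm l)^2t-\kappa_2(m_j\mp n)^2(t-s)-\kappa_2m_j^2s\big\},\\
\gamma_j'&=\sum_\pm\frac{m_j\pm(n+l)}4\exp\big\{-\kappa_2m_j^2t-(m_j\pm(n+l))^2(t-s)-(m_j\pm l)^2s\big\}.
\end{align*}
All the exponents equal $-(1+\kappa_2)m_j^2t+O_N(m_jt)$. So, for large $J$, both $\gamma_j$ and $\gamma_j'$ differ from $\frac12m_je^{-(1+\kappa_2)m_j^2t}$ by at most $C_Ne^{-m_j^2t}$. The proof of \eqref{Bbound} applies to these differences, with an extra factor $1/m_j$. Hence the coefficient equals $\sum_{j\geq J}\tilde B_j\omega$ up to an error $C_N2^{-J}$ in $Y$, where $\tilde B_j$ is \eqref{Bj} with $\tilde\phi_j,\tilde\psi_j$.

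\emph{Step 2: localization.} Assume that $2^{-J}\Lambda\leq\frac18$. For $j\geq J$ and $|x|\geq\frac1{16}$, the functions $\phi_j,\psi_j$ and their first two derivatives are bounded by $Ce^{-cx^2/t}$. Thus $\tilde B_j\omega$ and $\Pi B_jW$ are exponentially small in $1/t$ for $\frac1{16}\leq|x|\leq\frac12$. On $|x|\leq\frac18$ we have $\omega=W$, and $\tilde\phi_j-\phi_j$, $\tilde\psi_j-\psi_j$ are exponentially small. Sources located in $|x|\geq\frac18$ make an exponentially small contribution to the Duhamel integrals on $|x|\leq\frac3{32}$. Summation in $j$ costs only a power of $1/t$, because of the factor $e^{-m_j^2t}$. Consequently
\[
\Big\|\sum_{j\geq J}(\tilde B_j\omega-\Pi B_jW)\Big\|_Y\leq Ce^{-c/\tau}.
\]
Also $\sum_{j<J}\|B_jW\|_Y\leq C2^J\sqrt\tau$, by \eqref{Bbound}. So the coefficient of $e^{i(n+l)z}$ is $\Pi BW$, up to an error in $Y$ that is as small as we wish.

\emph{Step 3: the outer heat operator.} Put $F=BW$ and $f=D\partial_xF$, so that $\|F\|_Y+\|f\|_X\leq C$. With $\beta=(n+l)^2$,
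\[
(\partial_t-\partial_x^2+\beta)(\chi f)=\partial_x(\chi F)-\chi'F-2\chi'\partial_xf+(\beta\chi-\chi'')f.
\]
The last three terms are bounded in $Y$. By Lemma \ref{heat},
\[
\big\|\Pi f\,e^{i(n+l)z}-\cD\partial_x\big(\Pi F\,e^{i(n+l)z}\big)\big\|_X\leq C_N\tau^{1/4}.
\]
Differentiate in $x$, and use $\|\chi'f\|_Y\leq C\sqrt\tau$ and $\partial_xf=KW$. Since $\partial_x^2\cD$ is bounded on $Y$, the required comparison follows.

Finally, for $S=e^{ilz}$, the only mode of $\theta^0\partial_xU$ that survives $P_N$ has the coefficient
\[
\frac1{4i}\sum_{j\geq J}\tilde\psi_j\,\partial_x\tilde\phi_j\,e^{-\kappa_2m_j^2t}\big(e^{-(m_j+l)^2t}-e^{-(m_j-l)^2t}\big).
\]
Its norm in $Y$ is at most $C\sqrt\tau\,\sup_t\sum_jm_j^2t\,e^{-m_j^2t/2}\leq C\sqrt\tau$. This proves the bound on $\cQ(\theta^0,u^0)$.
\end{proof}

\begin{proposition}\label{inverse}
There is a constant $C_2$ such that, if $J$ is large and $\tau=4^{-k}$ with $k$ large depending on $J$, then $I-\cK$ has on $Y_o$ a right inverse $\mathcal R$ with $\|\mathcal R\|\leq C_2$, and a nontrivial kernel.
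\end{proposition}

\begin{proof}
Since $\cK$ is real, it is enough to argue in the complexified space. Let $F\in Y_o$ and $F_1=\cK F$. Extended by zero for $t>\tau$, the function $F_1$ belongs to $Z$. Put $W=(I-\cK_0)^{-1}F_1$, using Proposition \ref{unstable}(i). For $t\le\tau$, the functions
\[
W=F_1+\cK_0W\qquad\text{and}\qquad\omega=F_1+\Pi\cK_0W
\]
agree on $|x|\leq\frac18$, and $\tn\omega+\tn W\leq C\|F\|_Y$ by \eqref{gain}. Moreover
\[
(I-\cK)(F+\omega)=F+(\Pi\cK_0W-\cK\omega).
\]
By Proposition \ref{average}, the last term has norm at most $\frac12\|F\|_Y$. A Neumann series now gives $\mathcal R$, with a bound independent of $J$ and $\tau$.

Next take $W=\Gamma^kW_*$ on $0<t\leq4^{-k}$. This is a rescaling of $W_*$ on $0<t\le1$, so $\sup\sqrt t\,|W|$ is a positive constant. Since $W=\cK_0W$, we have $\tn W\leq C$. For large $k$ we also have $\|\Pi W\|_Y\geq c>0$, as the rescaling moves any fixed point into $|x|\le\frac18$. Proposition \ref{average} gives $\|(I-\cK)\Pi W\|_Y\leq C\eta$. If $I-\cK$ were injective, then $\mathcal R$ would be its inverse, and we would get $c\leq C_2C\eta$. This is false for small $\eta$.
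\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The constants $r_0$, $C_1$ and $C_2$ do not depend on $\ep$, $J$, $\tau$ or $g$. Fix $r\leq r_0$ with $C_1C_2r\leq\frac12$, and let $\ep\leq r$ satisfy $C_1C_2\ep\leq r/8$. Choose $J$ large, with $2^{-J}\Lambda<\delta$, and then choose $\tau=4^{-k}\leq\tau_0(R,\ep,g)$ small. By \eqref{F0}, \eqref{w0} and Proposition \ref{average}, we can arrange that $C_2\|F_0\|_Y\leq r/8$ and that Proposition \ref{inverse} applies. The data \eqref{data} then have all the stated properties.

Let $\omega_*$ be a real unit vector in the kernel of $I-\cK$. For $|\sigma|\leq r/4$, the map
\[
\omega\longmapsto\sigma\omega_*+\mathcal R\big(F_0+\cN(\omega)\big)
\]
has Lipschitz constant at most $\frac12$ on $\mathbb B_r$, and its value at zero has norm at most $r/2$. It therefore has a fixed point $\omega_\sigma\in\mathbb B_r$. Applying $I-\cK$ shows that $\omega_\sigma$ solves \eqref{weq}. The fixed points are distinct, because
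\[
\sigma\omega_*=\omega_\sigma-\mathcal R(F_0+\cN(\omega_\sigma)).
\]
By Proposition \ref{reduce}, they yield Leray--Hopf weak solutions with the same initial data and different vertical velocities, and these satisfy (ii) and (iii). Property (i) follows from Proposition \ref{rel}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $\eta=\sqrt{\ep_0}$ be small. The constants $C$ below do not depend on $\eta$ or on the data. After mollifying $g$, we may assume that $g$ is smooth and $\|V_0\|_\infty\leq2\ep_0$.

\emph{Existence.} Put $M=\max\{1/\eta,\|V_0+V_1\|_\infty\}$ and $\ep=1/M$. By \eqref{small}, the data have the form \eqref{data} with $\|u_0\|_\infty\leq1$ and $\|\theta_0\|_\infty\leq\eta$. By Lemma \ref{heat} and \eqref{Q}, for small $\tau$,
\[
\|\cK\|\leq C\eta,\qquad\|F_0\|_Y\leq C\big(\eta+\|V_0\|_\infty+\sqrt\tau\,\|w[V_1]\|_\infty\big)\leq C\eta.
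\]
So \eqref{weq} can be solved by contraction in a ball of radius $r=C\eta$. After decreasing $\tau$, Proposition \ref{reduce} gives a solution $(v,T)$ with
\begin{equation}\label{ref}
|v-g|+\sqrt t\,|\nabla v|\leq CM,\qquad\sqrt t\,|\bv|\leq C\eta.
\end{equation}

\emph{Uniqueness.} Let $(\tilde v,\tilde T)$ be another Leray--Hopf weak solution, and use the notation of Proposition \ref{rel}. We have $|T|,|\tilde T|\leq\eta/M$. Let $\|\cdot\|$ be the norm of $L^2(\Omega\times(0,t))$, and put
\[
\mathsf E(f)=\sup_{s\leq t}\|f(s)\|_2+\|\nabla f\|.
\]
Then $\|a\|\leq\sqrt t\,\mathsf E(a)$ and $\|\ba\|\leq C\mathsf E(a)$. Lemma \ref{hardy}, applied to \eqref{relb}, shows that $\|b/\sqrt s\|$ is finite and that
\[
\|b/\sqrt s\|\leq C\eta M^{-1}\|\ba\|+C\eta\|b/\sqrt s\|.
\]
Absorbing the last term and using \eqref{ref}, we get
\begin{equation}\label{bF}
\|b/\sqrt s\|\leq C\eta M^{-1}\|\ba\|,\qquad\|F\|\leq C\eta\|\ba\|.
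\end{equation}
The convection term in \eqref{rela} equals
\[
\int_0^t\!\!\int_\Omega\big[(\ba\cdot\nabla)a\cdot(v-g)-(\ba\cdot\nabla)g\cdot a\big]\leq C\big(M+\sqrt t\,\|\nabla g\|_\infty\big)\|\ba\|\,\mathsf E(a).
\]
Hence, for small $t$, \eqref{rela} and \eqref{bF} give
\begin{equation}\label{EM}
\mathsf E(a)\leq CM\|\ba\|.
\end{equation}

The large factor $M$ is absent for the low vertical modes. The difference $a$ solves
\begin{equation}\label{aeq}
\partial_ta-\Delta a=\PP\Big[\nabla\cdot F'-\nabla\cdot(\ba\otimes\tilde v+\bv\otimes a)-f_0a^\perp-\nabla_H\int_0^{|z|}b\,dz'\Big],
\end{equation}
where $F'=F+(A(\tilde T)-I)\nabla a$. By \eqref{bF} and \eqref{EM}, $\|F'\|\leq C\eta\|\ba\|$. Let $a_N$ be the orthogonal projection of $a$ onto the vertical frequencies of modulus at most $N$. Let $\|\cdot\|_*$ be the norm of $L^4_{t,x,y}L^2_z$ over the time interval $(0,t)$. The two-dimensional Ladyzhenskaya inequality gives $\|f\|_*\leq C\mathsf E(f)$. By Bernstein's inequality in $z$ and H\"older's inequality,
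\begin{align*}
\Big|\int_0^t\!\!\int_\Omega(\ba\otimes\tilde v+\bv\otimes a):\nabla a_N\Big|
\leq{}&C_N\|a\|_*(\|v\|_*+\|\tilde v\|_*)\|\nabla_Ha_N\|\\
&+C_N\big(\|w[a]\|\|\tilde v\|_*+\|w[v]\|\|a\|_*\big)\|a_N\|_*.
\end{align*}
The same bound holds with $a_N$ replaced by any field with these vertical frequencies. After horizontal mollification, it therefore justifies testing \eqref{aeq} with $a_N$. The quantities $\|v\|_*$, $\|\tilde v\|_*$ and $\|w[v]\|$ tend to zero with $t$. Using also $\|a\|+\|b\|\leq C\sqrt t\,\mathsf E(a)$, we find, for fixed $N$,
\[
\mathsf E(a_N)\leq C\eta\|\ba\|+o(1)\,\mathsf E(a)\qquad(t\to0).
\]
On the remaining modes $\cI$ gains a factor $1/N$. Thus, by \eqref{EM},
\[
\|\ba\|\leq\|a\|+C\|\nabla a_N\|+CN^{-1}\|\nabla a\|\leq\big(C\eta+CM/N+o(1)\big)\|\ba\|.
\]
Fix $\eta$ so that $C\eta\leq\frac14$, and then $N$ so that $CM/N\leq\frac14$. It follows that $\ba=0$ on some interval $(0,t_1)$, and $b=0$ there by \eqref{bF}. By Proposition \ref{rel}, the two solutions coincide on $[0,\tau]$.
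\end{proof}

\end{document}
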